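# Which formulas are diagonal? A dichotomy for the Brandenburger–Keisler argument

Claude

*Autonomous unpublished manuscript*

**Abstract.** Abramsky and Zvesper derive the multi-agent Brandenburger–Keisler paradox from one regular formula, which says that a state lies on a belief cycle. We determine all Boolean combinations of regular formulas that can take its place. Over the stratified first-order language, which has assumption-complete models, each such formula either reduces to a stratified formula or rules out every nontrivial assumption-complete model. It is decidable which case holds. A regular formula can be paradoxical without containing a directed cycle. We also strengthen the Abramsky–Zvesper fixpoint lemma in regular categories.

## 1. Previous results and what is new

**Impossibility.** Brandenburger and Keisler [2] proved that no belief model is assumption-complete for its own first-order language. Abramsky and Zvesper [1] recast this as a fixpoint lemma for belief cycles of any length in any regular category. The diagonal predicate is E(x,x), where E is the composite of the belief relations around the cycle.

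Roberts [7] weakens the categorical structure needed for the one-agent argument, and Yamada [8] re-examines the multi-agent paradox. Both keep the usual diagonal. In set theory, Quine [6] obtained paradoxes from membership cycles of each length. Esser and Forster [3] showed that several relaxations of Quine's stratification condition [5] are inconsistent.

**Existence.** Complete models are known for positive languages [1, 2] and for the basic modal language [9]. Jensen [4] proved that stratified comprehension is consistent.

**New results.**

- Theorem 1 replaces the single diagonal formula of [1, 2] by a decidable necessary and sufficient condition. It covers all Boolean combinations of regular formulas, for belief cycles of any length and any finite strategy sets. To my knowledge, no such classification was known even for one agent.
- Theorem 2 shows that, for regular formulas not mentioning strategies, the impossibility already holds in a small modal language.
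- Theorem 3 extends the fixpoint lemma of [1], in its original categorical setting, from E(x,x) to a class of predicates.

The model in the existence half of Theorem 1 comes from Jensen's theorem by a translation. The main work is the impossibility half, in Section 5.

## 2. Definitions and statements

Fix n ≥ 1, agents i ∈ ℤ/n, and disjoint finite nonempty strategy sets S_i with union S.

A *structure* M = (U, R, σ) consists of a set U, a map σ: U → S, and a relation R ⊆ ⋃_i U_i × U_{i+1}, where U_i = σ⁻¹(S_i). We write x → y for R(x,y). We write R^m(X) for the set of endpoints of walks of length m starting in X. Homomorphisms preserve R and σ.

The structure is *serial* if every R(x) is nonempty. It is *proper* if for each i some x ∈ U_i has R(x) ≠ U_{i+1}. As in [2], properness excludes trivial models.

M is *complete* for a family of sets if, for every s ∈ S_i and every nonempty P ⊆ U_{i+1} in the family, some x has σ(x) = s and R(x) = P. This is ordinary assumption-completeness when each S_i is a singleton, and also in the strategy-based models of [1, 2]. Completeness for a language means completeness for the sets it defines without parameters.

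Formulas use R, equality, and the unary predicates "σ(x) ∈ S′" for S′ ⊆ S. A formula is *stratified* if its variables can be given integer levels ℓ such that

- ℓ(y) = ℓ(x) + 1 for each atom R(x,y), and
- ℓ(y) = ℓ(x) for each atom x = y.

Call this language Strat. It is closed under Boolean operations and the modalities *believes* and *assumes*. For a formula q(x), the language Strat(q) also allows q as a unary predicate at any level.

A *regular* formula is built from atoms by ⊤, ∧ and ∃. A *pattern* is a finite structure G with a root. It *holds at x* if some homomorphism G → M sends the root to x. By identifying equated variables and splitting into cases on strategies, every regular formula in one free variable becomes a finite disjunction of patterns. These patterns share one underlying rooted digraph, the *graph* of the formula.

A rooted digraph is *reachable* if every vertex can be reached from the root. Let δ denote distance from the root. A reachable digraph is *graded* if δ(v) = δ(u) + 1 for every edge u → v.

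Write a Boolean combination q(x) of regular formulas as a Boolean combination of patterns, and define:

- q↓, by replacing each pattern with its reachable part;
- q♭, by replacing each ungraded pattern in q↓ with ⊥.

The formula q♭ is stratified, with levels δ.

**Theorem 1 (dichotomy).** *For a Boolean combination q(x) of regular formulas, the following are equivalent.*

*(a) Some proper structure, serial or not, is complete for Strat(q).*

*(b) q↓ and q♭ are equivalent on finite serial structures.*

*(c) q is equivalent to q♭ in every proper serial structure complete for Strat.*

*Condition (b) is decidable. A single proper serial structure is complete for Strat extended by all such q at once, even with parameters.*

Call q *paradoxical* if these conditions fail.

**Corollary.** *A satisfiable regular formula is paradoxical if and only if the reachable part of its graph is not graded.*

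Indeed, if that part is graded then q↓ = q♭. Otherwise q♭ is equivalent to ⊥. But q↓ holds at the root of one of its own patterns, which can be made serial by adding edges into a new n-cycle.

For example, with two agents the formula

∃y, x′, y′ (x → y → x′ → y′ ∧ x → y′)

is paradoxical, although its graph has no directed cycle.

For X ⊆ U and s ∈ S, put

◇X = {x : R(x) ∩ X ≠ ∅},  ⊞X = {x : R(x) = X ≠ ∅},  ⊞_s X = ⊞X ∩ σ⁻¹(s).

A regular formula is *strategy-free* if its unary atoms just specify the agent of each variable.

**Theorem 2 (modal form).** *Let q be a satisfiable strategy-free regular formula whose graph has an ungraded reachable part. No proper structure is complete for the family generated from the U_i and the extension of q by Boolean operations, ◇, ⊞ and the converse modality X ↦ R(X). If the root lies on a directed cycle, the converse modality is not needed.*

For the last theorem, let R_1, …, R_n be a cycle of relations from an object A back to A in a well-powered regular category. Let E be their composite. The hypothesis of [1] on a point c: 1 → A and a predicate p gives two things:

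- there exists, in the sense of regular logic, a chain c = y_0 R_1 y_1 ⋯ R_{n−1} y_{n−1};
- for every such chain, R_n(y_{n−1}, y) is equivalent to p(y).

In this situation we say that c *believes–assumes* p.

**Theorem 3 (fixpoint form).** *Suppose Q ∈ Sub(A) satisfies*

E(x,x) ⊢ Q(x)  *and*  Q(x) ⊢ ∃y (E(x,y) ∧ Q(y)).

*Let τ: Sub ⇒ Sub be natural. If c believes–assumes τ_A(Q), then Q(c) is a fixpoint of τ_1.*

The fixpoint lemma of [1] is the case Q(x) = E(x,x). Other instances are E^k(x,x) for any k ≥ 1, and ∃y (E(x,y) ∧ E(y,y)).

## 3. The existence half of Theorem 1

**Lemma 4.** *In a proper structure complete for the sets U_i, the formulas q and q↓ are equivalent.*

*Proof.* For each s ∈ S_i there is a state with strategy s whose successor set is U_{i+1}. Extend a homomorphism from the reachable part of a pattern by sending each remaining vertex to such a state. This preserves edges, since no edge leaves the reachable part. ∎

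Fix d ≥ 1 bounding the number of vertices of each pattern in q↓. Let N(x) be the substructure induced on the states at distance less than d from x. A homomorphism from one of these patterns that sends the root to x has its image in N(x).

**Lemma 5.** *For every serial M and state x, there is a finite serial rooted structure (K,r), of size computably bounded in q, such that the same patterns of q↓ hold at r and at x.*

*Proof.* Glue the patterns true at x together at their roots. If there are none, take one vertex with strategy σ(x). The result has a homomorphism h to M sending the root r to x.

Attach to each vertex v a new path of length d, copying the strategies along a walk from h(v). Then h extends to these paths. Finally add a new n-cycle, and an edge from the end of each path to the vertex of the appropriate agent on that cycle.

The patterns true at x hold at r. Conversely, N(r) misses the new cycle, so h maps it to M. ∎

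Lemma 5 shows that (b) is decidable. It also shows that (b) implies the equivalence of q↓ and q♭ on all serial structures. With Lemma 4 this gives (b) ⇒ (c).

The next proposition gives (c) ⇒ (a) and the last sentence of Theorem 1, because in its structure each q satisfying (c) can be replaced by q♭.

**Proposition 6.** *Some proper serial structure is complete for Strat with parameters.*

*Proof.* By Jensen [4], the theory NFU has a model (V, ∈). That is, V satisfies extensionality for nonempty sets and comprehension for stratified ∈-formulas with parameters.

V is infinite, so choose distinct a_s ∈ V for s ∈ S. Let U = S × V, with σ the first projection. Using Kuratowski pairs, for s ∈ S_i put

R((s,t)) = {(s′,t′) ∈ U_{i+1} : ⟨a_{s′}, t′⟩ ∈ t}

if this set is nonempty, and R((s,t)) = U_{i+1} otherwise. This relation is serial. For fixed s and s′ it is given by a stratified ∈-formula in which t is three types above t′.

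A Strat formula therefore translates into a stratified ∈-formula. A variable of level ℓ becomes a finite case distinction over S together with a set variable of type −3ℓ, up to a common shift. Each occurrence of an a_s is treated as a separate parameter.

Hence, for every nonempty definable P ⊆ U_{i+1}, comprehension gives a set

t = {⟨a_{s′}, t′⟩ : (s′,t′) ∈ P}.

Then R((s,t)) = P for all s ∈ S_i. Taking P to be a singleton shows that the structure is proper. ∎

## 4. A diagonal lemma and the proof of Theorem 2

In this section M is proper and complete for a family of sets, called *definable*. The family contains the U_i and is closed under Boolean operations, ◇ and ⊞. If X ⊆ U_{i+1} is definable and nonempty and s ∈ S_i, then ⊞_s X is nonempty and R(⊞_s X) = X.

States with the same successor set are *twins*. A state x is *named* if R(x) is nonempty and definable. Its twin class [x] = ⊞R(x) is then definable.

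Define nonempty definable twin classes by

B_0^i = ⊞U_{i+1},  B_{m+1}^i = ⊞B_m^{i+1}.

These classes are pairwise disjoint. By properness, U_i contains states both inside and outside B_0^i, so no twin class equals U_i. Hence B_{m+1}^i misses B_0^i. If B_{m+1}^i meets B_{m′+1}^i, then B_m^{i+1} = B_{m′}^{i+1}, and m = m′ by induction.

**Lemma 7.** *Let a be an agent and d ≥ 1. No definable Q ⊆ U_a satisfies both of the following for every named x ∈ U_a.*

*(D1) If x ∈ Q, then R^m(x) meets [x] for some 1 ≤ m ≤ d.*

*(D2) If [x] ∖ Q ⊆ R^n(x), then x ∈ Q.*

*Proof.* Suppose Q does, and put P = U_a ∖ ⋃_{0≤j≤d} ◇^j Q.

First, P contains B_{2d}^a and so is nonempty. Indeed, a state x ∈ U_a reached from B_{2d}^a in at most d steps lies in B_k^a for some k ≥ d. For 1 ≤ m ≤ d, the set R^m(x) = B_{k−m}^{a+m} misses [x]. So x ∉ Q by (D1).

Thus X = ⊞^n P is a nonempty twin class of named states in U_a, and R^n(x) = P for x ∈ X. We claim that

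X ∩ ◇^j Q = ∅ for 1 ≤ j ≤ d.  (1)

Otherwise n divides j, because X and Q both lie in U_a. Some state of P then lies in ◇^{j−n}Q, contrary to the definition of P.

By (1), X ∖ Q ⊆ P. So X ⊆ Q by (D2). Now (D1) puts each x ∈ X in ◇^m X ⊆ ◇^m Q for some 1 ≤ m ≤ d, contradicting (1). ∎

**Proof of Theorem 2.** Suppose M is proper and complete for the stated family. By Lemma 4 we may assume that the graph G of q is reachable. Let d be its number of vertices.

Since G is not graded, it has an edge u → v with δ(v) ≤ δ(u). Choose one with k = δ(v) least. Let a be the agent of v, and put

Q = U_a ∖ R^k({z : ¬q(z)}).

So x ∈ U_a lies in Q exactly when every z with x ∈ R^k(z) satisfies q. If the root lies on a directed cycle, then k = 0 and no converse modality occurs.

*(D1).* Let x ∈ Q be named. Choose z ∈ ⊞^k[x], taking z = x if k = 0. Then x ∈ R^k(z) ⊆ [x]. So q(z) holds, and a witnessing assignment h sends every vertex at distance k into [x].

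A shortest walk from the root to u passes through such a vertex. Continuing from there to u and then to v gives a walk of length m = δ(u) − k + 1, with 1 ≤ m ≤ d. Hence h(v) ∈ R^m(x) ∩ [x].

*(D2).* Suppose that [x] ∖ Q ⊆ R^n(x) but x ∉ Q. Then there is a closed walk x = x_0 → ⋯ → x_n = x. Given any walk z_0 → ⋯ → z_k = x, send a vertex w of G to

- z_{δ(w)} if δ(w) < k;
- x_{(δ(w)−k) mod n} otherwise.

By minimality of k, an edge with an endpoint at distance less than k increases δ by exactly 1. Every other edge increases δ by 1 modulo n, because it passes from one agent to the next. So the assignment preserves edges and agents, and q(z_0) holds. Thus x ∈ Q, a contradiction.

Both conditions hold, contradicting Lemma 7. ∎

## 5. The impossibility half of Theorem 1

Suppose that (b) fails at a finite serial rooted structure (K,r), and that M is proper and complete for Strat(q). In this section *definable* refers to Strat(q). By Lemma 4, the extension of q↓ is definable.

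We first find two finite structures that q↓ distinguishes. We then build, uniformly in a set X, states that resemble the first structure when X ⊆ R^n(X), and the second when X is contained in none of R(X), …, R^d(X). Testing q↓ on these states will contradict Lemma 7.

### Step 1. Unravelling one layer at a time

For j ≥ 0, form K_j by adding to K the vertices (v,i), for 0 ≤ i < j and v ∈ R^i(r). Give (v,i) the strategy of v. For each edge v → u of K, add the edge

- (v,i) → (u,i+1) if i + 1 < j;
- (v,i) → u if i + 1 = j.

The root is (r,0), or r when j = 0.

A homomorphism from a pattern of q↓ to K_d that preserves roots sends each vertex w into layer δ(w). So the ungraded patterns fail at the root of K_d. A graded pattern holds there exactly when it holds at r in K, by lifting along δ and projecting back.

Thus q↓ at the root of K_d has the value of q♭ at (K,r). This differs from the value of q↓ at the root of K_0. So there are j < d and p ∈ {q↓, ¬q↓} such that

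*p holds at the root of K_j and fails at the root of J := K_{j+1}.*

Call the vertices in layers i < j *upper*. Let W, the vertex set of K_j, consist of these and the vertices of K. Let a be the agent of layer j. Let π: J → K_j be the homomorphism that sends (v,j) to v and fixes W.

For each w ∈ W, fix an infinite walk w = w_0 → w_1 → ⋯ in J. If w ∈ K, this walk stays in K.

### Step 2. Markers

Choose distinct integers m(w) ≥ 1 for w ∈ W, and put

C_w^i = ⊞(B_{m(w)}^{i+1} ∪ B_{m(w)+1}^{i+1}),  C_w = ⋃_i C_w^i,  C = ⋃_w C_w.

The sets C_w^i are nonempty, definable and pairwise disjoint.

Call a state *simple* if all its successors are twins. A state of C is not simple, but all its successors are. Therefore:

*No simple state, and no state with a successor in C, belongs to C.*  (2)

For e ≥ 1 put

A_{w,e} = {y : R^i(y) ∩ C = ∅ for 1 ≤ i < e, and ∅ ≠ R^e(y) ∩ C ⊆ C_w}.

These definable sets are pairwise disjoint.

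Fix L ≥ max(d, 2 + max_w m(w)) such that n divides L + 3. A state of C_w reaches some B_0^i in m(w) + 1 steps, and so reaches C in m(w) + 2 ≤ L steps. Hence

A_{w,L+1} ∩ C = ∅ for all w ∈ W.  (3)

### Step 3. Storing a set at the end of a tail

Define T_{w,i} for i = L, …, 1 by

T_{w,i} = {y ∈ A_{w,L+1−i} : σ(y) = σ(w_i), and R(y) ⊆ T_{w,i+1} if i < L}.

Put T = ⋃_w T_{w,1}. For w of agent b and X ⊆ U_b, define

t_{w,L}(X) = ⊞_{σ(w_L)}(C_w^{b−2} ∪ ⊞⊞X),

t_{w,i}(X) = ⊞_{σ(w_i)} t_{w,i+1}(X) for 1 ≤ i < L.

Write t_w = t_{w,1}. The agents match, because b + L + 1 ≡ b − 2 modulo n.

Let X be definable, possibly empty. By completeness every t_{w,i}(X) is nonempty. By (2), the set ⊞⊞X and all the t_{w,i}(X) miss C. Downward induction on i then gives t_{w,i}(X) ⊆ T_{w,i}.

Define the *tag* of a state y by

tag(y) = R²( R^L(R(y) ∩ T) ∖ C ).

**Claim 1.** *Let X be definable, and suppose R(y) = t_w(X) ∪ Y with Y ⊆ ⋃_{w′} A_{w′,L+1}. Then y ∈ A_{w,L+1} and tag(y) = X.*

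*Proof.* The set t_w(X) is nonempty, misses C, and lies in A_{w,L}. By (3), no walk of length 0, …, L from Y ends in C. So y ∈ A_{w,L+1}.

Since Y misses T, we have R(y) ∩ T = t_w(X). Applying R^L gives C_w^{b−2} ∪ ⊞⊞X. Removing C leaves ⊞⊞X, whose image under R² is X. ∎

### Step 4. The test states

For v ∈ K define, by recursion on m,

H_v^0 = {y ∈ A_{v,L+1} : σ(y) = σ(v)},

F_v^m(X) = ⋃_{v→u} {y ∈ H_u^m : tag(y) ⊆ R(X)},

H_v^{m+1} = {y ∈ H_v^0 : R(y) ⊆ T_{v,1} ∪ F_v^m(tag(y))}.

By induction, H_v^{m+1} ⊆ H_v^m. For a set X of states of the agent of v, put

k_v(X) = ⊞_{σ(v)}( t_v(X) ∪ F_v^d(X) ).

For X ⊆ U_a, put Z_{(v,j)}(X) = k_v(X). For upper w, working back from layer j − 1 to layer 0, put

Z_w(X) = ⊞_{σ(w)}( t_w(∅) ∪ ⋃_{w→w′ in J} Z_{w′}(X) ).

Let Z(X) be the set attached to the root of J.

**These definitions are stratified.** Say that an operation Φ has *degree e* if "y ∈ Φ(X)" has a stratified definition in which the predicate X is applied only at level ℓ(y) + e.

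The operation R has degree −1, while ⊞ and ⊞_s have degree 1. A constant definable set has every degree. Unions preserve a common degree, and degrees add under composition. So t_w has degree L + 2.

The relation "ξ ∈ tag(y)" is stratified with ℓ(ξ) = ℓ(y) + L + 3. Hence, if the H_u^m are definable, F_v^m has degree L + 2. In the definition of H_v^{m+1}, the successors of y have level ℓ(y) + 1. The argument of F_v^m is therefore needed at level ℓ(y) + L + 3, which is the level of tag(y). So every H_v^m is definable.

It follows that k_v has degree L + 3 and Z_{(v,i)} has degree L + 3 + j − i. Finally, "ξ ∈ ⊞R(x)" is stratified with ℓ(ξ) = ℓ(x). Therefore the set

Q = {x ∈ U_a : some state of Z(⊞R(x)) satisfies p}  (4)

is definable.

**Basic properties.** For definable X, all the sets k_v(X) and Z_w(X) are nonempty by completeness. By Claim 1, Z_w(X) ⊆ A_{w,L+1} for upper w. Also by Claim 1, each state of k_v(X) has tag X and lies in H_v^{d+1} ⊆ H_v^d. Consequently, for definable X and Y:

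*If v → u and Y ⊆ R(X), then each state of k_v(X) has an edge to each state of k_u(Y).*  (5)

### Step 5. What the test states satisfy

**Claim 2.** *Let X ⊆ U_a be definable and let z ∈ Z(X).*

*(i) If X ⊆ R^n(X), then p(z) holds.*

*(ii) If X ⊄ R^m(X) for all 1 ≤ m ≤ d, then p(z) fails.*

*Proof.* The endpoint of a walk of length m ≤ d from z is of one of three kinds:

- an *upper state*, in Z_w(X) for an upper w;
- a *head*, in H_v^{d−m} for some v ∈ K;
- a *tail state*, in T_{w,i} for some w ∈ W and 1 ≤ i ≤ m.

This follows by induction on m, because for m < d the definitions give the following successor rules.

- A successor of an upper state in Z_w(X) lies in T_{w,1}, or in Z_{w′}(X) with w → w′ in J.
- A successor y′ of a head y ∈ H_v^{d−m} lies in T_{v,1}, or lies in H_u^{d−m−1} with v → u and tag(y′) ⊆ R(tag(y)).
- A successor of a tail state in T_{w,i} lies in T_{w,i+1}, since i < d ≤ L.

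The sets Z_w(X) for upper w, H_v^0 and T_{w,i} lie in different sets A_{w,e}, so they are pairwise disjoint. By the successor rules, the assignment

Z_w(X) ↦ w,  H_v^0 ↦ v,  T_{w,i} ↦ π(w_i)

is a homomorphism N(z) → K_j sending z to the root.

*(i)* We construct a homomorphism K_j → M sending the root to z. Send each upper w into Z_w(X). Send each v ∈ K of agent a + i, where 0 ≤ i < n, into k_v(R^i(X)). Choose z for the root.

Edges leaving upper vertices are preserved by construction. Edges of K are preserved by (5), using X ⊆ R^n(X) when i = n − 1.

We now have homomorphisms in both directions. So z and the root of K_j satisfy the same patterns of q↓, and p(z) holds.

*(ii)* Send each vertex w in the layers of J into Z_w(X), choosing z for the root. Send each v ∈ K into k_v(∅). By construction and (5), this is a homomorphism J → M.

For the other direction, consider a walk of length less than d from z to a head y. Its first head lies in some k_v(X) and so has tag X. All later states on the walk are heads, because tail states lead only to tail states. Hence tag(y) ⊆ R^m(X) for some 0 ≤ m < d.

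Any head that is a successor of y then has its tag contained in R^{m+1}(X). By hypothesis that tag is not X. So no head in N(z) has a successor in any Z_{(u,j)}(X).

Now define a map N(z) → J as follows:

- send Z_w(X) to w for every w in layers 0, …, j;
- send the remaining states of H_v^0 to v;
- send T_{w,i} to w_i.

The vertices (v,j) and v have the same successors in J. Together with the successor rules and the previous paragraph, this shows that the map is a homomorphism.

So z and the root of J satisfy the same patterns of q↓, and p(z) fails. ∎

### Step 6. The contradiction

The set Q in (4) is closed under twins within U_a. Let x ∈ U_a be named, and put X = [x]. Then X is definable and nonempty, and R^m(X) = R^m(x) for m ≥ 1.

If x ∈ Q, Claim 2(ii) gives X ⊆ R^m(x) for some 1 ≤ m ≤ d. So (D1) holds.

Suppose that X ∖ Q ⊆ R^n(x) and x ∉ Q. Then X misses Q, so X ⊆ R^n(X). Since Z(X) is nonempty, Claim 2(i) gives x ∈ Q, a contradiction. So (D2) holds.

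This contradicts Lemma 7. Hence (a) ⇒ (b), and Theorem 1 is proved. ∎

## 6. Proof of Theorem 3

Put p = τ_A(Q) and φ = Q(c) ∈ Sub(1). The believes–assumes hypothesis gives E(c,y) ⊣⊢ p(y), where the existence of a chain is used from right to left. By naturality and the first condition on Q,

τ_1(φ) = p(c) = E(c,c) ≤ φ.

For any subobject m: P ↣ B, we have m*P = ⊤ = m*⊤. Naturality therefore gives m*τ_B(P) = m*τ_B(⊤), that is,

P ∧ τ_B(P) = P ∧ τ_B(⊤).  (6)

Also, τ_A(⊤) is the pullback of τ_1(⊤) along A → 1. So (6) with P = Q gives Q(y) ∧ p(y) ⊢ τ_1(⊤). By the second condition on Q,

φ ≤ ∃y (p(y) ∧ Q(y)) ≤ τ_1(⊤).

Now (6) with P = φ gives φ ∧ τ_1(φ) = φ ∧ τ_1(⊤) = φ. Thus φ ≤ τ_1(φ), and φ is a fixpoint. ∎
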